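# A NON-PERTURBATIVE, CLUSTER DECOMPOSABLE RELATIVISTIC SCATTERING THEORY WITH UNLIMITED PARTICLE PRODUCTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct interacting unitary representations of the Poincaré group on the full Fock space of massive particles of any spin. They are cluster decomposable, have positive energy, are asymptotically complete, and place no bound on the number of particles produced. Every unitary, Poincaré invariant, cluster decomposable operator which fixes the vacuum and the one-particle states is shown to be the scattering operator of such a representation. These operators are parameterized exactly by independent connected amplitudes, one for each interval of invariant mass. Only physical masses enter, and nothing is renormalized. The non-relativistic Faddeev theory can be prescribed as the limit of infinite light speed.

## I. Introduction

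A sufficiently energetic collision can produce any number of particles. A relativistic quantum mechanics should allow this, and it should also guarantee that distant experiments do not disturb one another. In theories of directly interacting particles, non-perturbative constructions have met the second requirement by giving up the first.

Bakamjian and Thomas [1] showed how to add interactions without losing Poincaré invariance, and Ruijsenaars [2] gave a rigorous treatment of a related fixed-number scheme. Sokolov [3] and Coester and Polyzou [4] obtained cluster decomposable representations for any fixed number of particles. Alfred, Kwizera, Lindesay and Noyes [5] gave three-particle equations of the Faddeev type [6], driven by physical input. Their criteria were Lorentz invariance, unitarity, cluster decomposability and the correct non-relativistic limit. They left particle creation to later work, which began with two-body antiparticle amplitudes [7].

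The closest results with production are due to Polyzou. In [8] he treats models in which positive conserved charges bound the particle number. As in [4], asymptotic completeness is assumed, and the unrestricted case is left open. In [9] he proposes to use physical particles and to order subsystems by invariant mass. That proposal gives a sequence of separate effective theories, one for each energy window, each with finitely many particles. On the full Fock space, Poincaré generators have been built order by order in the interaction [10].

The objective of this paper is a single theory, valid at all energies and all particle numbers, which meets the following criteria:

1. it is exactly Poincaré invariant, and its one-particle states have the physical masses;
2. its Møller operators exist and are unitary;
3. the representation, the Møller operators and the scattering operator are all cluster decomposable;
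4. its energy is positive;
5. a given non-relativistic theory can be prescribed as its limit.

We prove that criteria 1–4 can be met for *every* scattering operator compatible with them (Section II.C), and then treat criterion 5. To our knowledge, no theory with unlimited production was previously proved to meet 1–4.

Several ingredients are borrowed. Physical particles as input, and the ordering by invariant mass, come from [5, 9]. Exponentials of connected amplitudes go back to Heisenberg and to Wichmann and Crichton [11]. Switching on a logarithm of $S$ by an operator with different limits in the past and the future is the idea behind Wollenberg's solution of the abstract inverse scattering problem [12]. That solution does not address clustering of the dynamics.

The new difficulty is that a Møller operator does not conserve free energy, so no energy window keeps the particle number finite. A second-quantized $k\to l$ interaction can grow like $N^{(k+l)/2}$ and need not be essentially self-adjoint. We overcome this with an embedding which grows only linearly in $N$ and still clusters exactly. An energy estimate then shows that the infinite product over all thresholds is unitary.

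## II. General Development of the Lorentz Invariant Theory

### A. Covariant States

We allow finitely or countably many species, with masses at least $m>0$, arbitrary spins and normal statistics. Stable composites count as species. We set $\hbar=1$, and $c=1$ until Section IV.B.

Let $\mathfrak h$ be the one-particle space. Permutations act on $\mathfrak h^{\otimes n}$ with the usual sign for fermions, and $\mathrm{Sym}$ projects on the invariant tensors $\mathcal F_n$. The Fock space is $\mathcal F=\bigoplus\mathcal F_n$, with vacuum $|0\rangle$, number operator $N$ and projections $1_n$ on $\mathcal F_n$. The vectors of bounded particle number form $\mathcal F_{\rm fin}$.

The free representation of the covering Poincaré group is $U_0$. We write $U_0(x)=e^{-iP\cdot x}$, $H_0=P^0$ and $M=(P\cdot P)^{1/2}$, so that $H_0\ge M\ge mN$. If a configuration is divided into two non-empty parts of invariant masses $M'$ and $M''$, then

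$$M\ge M'+M''\ge M'+m. \tag{2.1}$$

States are combined by the product

$$[\Psi]\vee[\Phi]=[\Psi\otimes\Phi],\qquad [\Psi]\equiv\sqrt{n!}\,\mathrm{Sym}\,\Psi\quad(\Psi\in\mathfrak h^{\otimes n}). \tag{2.2}$$

For a given list of $n\ge2$ species we use the standard variables [4]. They are the total momentum $\mathbf P$, the mass $M$, the direction $\omega\in S^{3n-4}$ of the vector of rest-frame momenta, and the rest-frame spins. Square roots of Jacobians are absorbed in the wave function. An operator which acts only on the internal variables, and commutes with $M$ and with rotations, is Poincaré invariant.

For a bounded operator $X$ put $X(t)=e^{iH_0t}Xe^{-iH_0t}$. We call $X$ *regular* if it commutes with the Euclidean group (space translations and rotations) and the strong limits $X(\pm\infty)$ exist. In that case $U_0(x)^*XU_0(x)=X(x^0)$.

We shall need a regular operator which acts as a switch. For $n\ge2$, replace $M$ by the energy $E$ at fixed $\mathbf P$, and extend wave functions by zero to all real $E$. Let $\theta$ be a function increasing from 0 to 1 with $\theta'\le\delta$. Let $\Theta$ be $\theta(i\partial_E)$ followed by restriction to the physical range of $E$, and put $\Theta=0$ for $n\le1$.

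Then $0\le\Theta\le1$, and $\Theta$ preserves the list of species and commutes with permutations and the Euclidean group. The operator $\Theta(t)$ is obtained in the same way from $\theta(i\partial_E+t)$. Hence $\Theta$ preserves the domain of $H_0$, and on $N\ge2$

$$\Theta(-\infty)=0,\qquad\Theta(+\infty)=1,\qquad\|[H_0,\Theta]\|\le\delta. \tag{2.3}$$

Here $\delta>0$ may be as small as we please.

### B. Separated Clusters

A *separation* consists of $r\ge2$ sequences of points $x^a_\nu$ with $(x^a_\nu-x^b_\nu)^2\to-\infty$ for $a\ne b$. Passing to subsequences, we always assume that the time components have limits $t_a\in[-\infty,\infty]$. For $\psi^a\in\mathcal F_{\rm fin}$ put

$$J_\nu(\psi^1\otimes\cdots\otimes\psi^r)=U_0(x^1_\nu)\psi^1\vee\cdots\vee U_0(x^r_\nu)\psi^r. \tag{2.4}$$

These maps are uniformly bounded at bounded particle number, and

$$\langle J_\nu\Phi',J_\nu\Phi\rangle\to\langle\Phi',\Phi\rangle. \tag{2.5}$$

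It suffices to check (2.5) on products of smooth one-particle functions of compact support. The scalar product is then a signed sum over pairings. A pairing between different clusters tends to zero on integration by parts, and the remaining pairings give the right side.

Let $\mathcal F^\infty$ be the Banach space of bounded sequences in $\mathcal F$ modulo null sequences, with norm $\limsup_\nu\|\cdot\|$. Bounded operators act on it term by term. By (2.5), the $J_\nu$ extend to an isometry $J:\mathcal F^{\otimes r}\to\mathcal F^\infty$.

A sequence $\psi^a_\nu$ is *centered* on $x^a$ if $U_0(x^a_\nu)^*\psi^a_\nu$ has a limit $\psi^a$. For such sequences we define $\bigvee_a\psi^a_\nu=J(\bigotimes_a\psi^a)$. This agrees with the ordinary product when the particle numbers are bounded. An operator $X$ *clusters* if, for every separation and all centered sequences,

$$X\bigvee_a\psi^a_\nu=\bigvee_aX\psi^a_\nu. \tag{2.6}$$

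When $X$ represents a Poincaré transformation $g$, the right side is formed with the separation $gx^a$. When $X$ is regular, (2.6) reads

$$XJ=J\,\big(X(t_1)\otimes\cdots\otimes X(t_r)\big). \tag{2.7}$$

Thus the regular clustering unitaries with unitary limits form a group.

We call $S$ *admissible* if it is unitary, commutes with $U_0$, equals 1 on $\mathcal F_0\oplus\mathcal F_1$, and clusters. By unitarity and (2.5), the last condition is equivalent to the usual factorization of matrix elements, $\langle J_\nu\Phi',SJ_\nu\Phi\rangle\to\langle\Phi',S^{\otimes r}\Phi\rangle$. The admissible operators form a group.

A bounded Poincaré invariant operator $K$ is *connected* if it vanishes on $\mathcal F_0\oplus\mathcal F_1$ and $KJ(\bigotimes\psi^a)=0$ for every separation and all $\psi^a$ orthogonal to the vacuum. There is a simple sufficient condition.

*A bounded invariant $K$ which vanishes on $\mathcal F_0\oplus\mathcal F_1$, and is compact at each fixed total four-momentum, is connected.*

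Let $x_i$ be the translation applied to particle $i$, and put $\xi_i=x_i-x_1$. Along a subsequence the unit vectors $\xi/|\xi|$ converge to some $z$, with $z_1=0$ and $z_k\ne0$ for some $k$. At fixed $P$, the phase $\sum_i p_i\cdot z_i$ is stationary only if there is a Lagrange multiplier $y$ with $z_i-y$ parallel to $p_i$ for all $i$. This requires $z_k,p_1,p_k$ to be linearly dependent, which defines a closed null set.

Smooth wave functions with compact support away from this set and from threshold are dense. For these, integration by parts in $\omega$ shows that the translated function tends weakly to zero at each $P$. Compactness and dominated convergence finish the proof. Q.E.D.

### C. Statement of the Result

**Theorem.** *For every admissible $S$ and every $\varepsilon>0$ there is a strongly continuous unitary representation $U$ of the covering Poincaré group on $\mathcal F$, with Hamiltonian $H$, such that:*

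*(i) $U=U_0$ on the Euclidean group, and $U=U_0$ on $\mathcal F_0\oplus\mathcal F_1$;*

*(ii) the strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{iHt}e^{-iH_0t}$ exist and are unitary, with $U(g)\Omega_\pm=\Omega_\pm U_0(g)$ and $\Omega_+^*\Omega_-=S$;*

*(iii) $\Omega_\pm$ and every $U(g)$ cluster;*

*(iv) the four-momentum has spectrum in the closed forward cone, and $e^{-\varepsilon}H_0\le H\le e^{\varepsilon}H_0$ as forms with the same domain.*

*Conversely, (i)–(iii) imply that $S$ is admissible.*

The converse is immediate. Since $\Omega_\pm(t)=e^{iH_0t}e^{-iHt}\Omega_\pm$, the Møller operators are regular with unitary limits. Therefore $\Omega_+^*\Omega_-$ clusters, and its other properties follow from (i) and (ii). The construction occupies Sections III.A–C and IV.A.

## III. Many-Particle Equations

### A. Embedding a Connected Interaction

Let $Q$ be connected, commute with $N$, vanish for $N>j$, and satisfy $0\le Q\le1$. Let $L$ be self-adjoint, regular and supported on $2\le N\le j$. We wish to embed the interaction $QLQ$ among arbitrarily many spectators.

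For $I\subset\{1,\dots,n\}$, let $\sigma_I$ be the permutation which brings the factors in $I$ to the front and otherwise preserves order. On $\mathfrak h^{\otimes n}$ put $Q_I=\sigma_I^{-1}(Q\,\mathrm{Sym}\otimes1)\sigma_I$. This vanishes unless $2\le|I|\le j$, and only such $I$ occur below. Define

$$G_i=\sum_{I\ni i}Q_I^2,\qquad C_I=Q_I\,\frac1{|I|}\sum_{i\in I}f(G_i),\qquad f(\lambda)=\max(1,\lambda)^{-1/2}. \tag{3.1}$$

The operator $G_i$ measures how many interactions involve particle $i$, and $f(G_i)$ damps them when there are many. Every permutation satisfies $\sigma C_I\sigma^{-1}=C_{\sigma I}$. Convexity and $\lambda f(\lambda)^2\le1$ give

$$\sum_I\|C_I\psi\|^2\le\frac12\sum_i\sum_{I\ni i}\|Q_If(G_i)\psi\|^2=\frac12\sum_i\langle\psi,G_if(G_i)^2\psi\rangle\le\frac n2\|\psi\|^2. \tag{3.2}$$

Define $C:\mathcal F_{\rm fin}\to\mathcal F\otimes\mathcal F$ by giving $C\psi$, for $\psi\in\mathcal F_n$, the component $\binom nk^{1/2}C_{\{1,\dots,k\}}\psi$ in $\mathcal F_k\otimes\mathcal F_{n-k}$. The first factor holds the dynamical cluster and the second the spectators. The map $C$ conserves total particle number and intertwines $U_0$ with $U_0\otimes U_0$. By (3.2), $C^*C\le N/2$. The embedded interaction is

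$$A=A_{Q,L}=C^*(L\otimes1)C. \tag{3.3}$$

We establish three properties of it.

**Self-adjointness.** *$A$ is essentially self-adjoint on $\mathcal F_{\rm fin}$. The unitary $V=e^{iA}$ is regular, equals 1 on $\mathcal F_0\oplus\mathcal F_1$, and satisfies $V(t)=\exp(iA_{Q,L(t)})$ for $-\infty\le t\le\infty$. It is Poincaré invariant if $L$ is.*

The operator $A$ is symmetric and raises $N$ by at most $j$. If $\psi$ has at most $n$ particles, the bound on $C$ gives

$$\|A^p\psi\|\le(\|L\|/2)^p\,(n+j)(n+2j)\cdots(n+pj)\,\|\psi\|. \tag{3.4}$$

So the series for $e^{i\lambda A}\psi$ converges absolutely for $|\lambda|<\lambda_0=2/(j\|L\|)$, a radius independent of $n$. By Nelson's theorem [13], a symmetric operator with a dense set of such analytic vectors is essentially self-adjoint.

Time translation replaces $L$ by $L(t)$, and (3.4) is uniform in $t$. We may therefore take $t\to\pm\infty$ term by term for small $\lambda$, and reach $\lambda=1$ by taking powers. The symmetries follow from the intertwining property of $C$. Finally, $C=0$ on $\mathcal F_0\oplus\mathcal F_1$. Q.E.D.

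**Clustering.** *$V$ clusters.*

We first expand $A$. Use $\mathrm{Sym}=\binom nk^{-1}\sum_{|I|=k}(\mathrm{Sym}\otimes\mathrm{Sym})\sigma_I$, and put $L_{lk}=1_lL1_k\,\mathrm{Sym}$. For any $\Psi\in\mathfrak h^{\otimes n}$, (3.3) becomes

$$A[\Psi]=\sum_{k,l}\sqrt{\frac{k!}{l!}}\sum_{|I|=k}\Big[C^*_{\{1,\dots,l\}}(L_{lk}\otimes1)\,\sigma_I\,C_I\Psi\Big]. \tag{3.5}$$

Fix a separation and take $\Psi=\Psi^1\otimes\cdots\otimes\Psi^r$, where each $\Psi^a$ has definite particle number and fermion parity. Let $T_\nu$ translate the $a$-th group of factors by $x^a_\nu$.

If $I$ lies in one group, $Q_I$ commutes with $T_\nu$. If $I$ meets several groups, $Q_IT_\nu\to0$ strongly. Indeed, on products of one-particle vectors this is the connectedness of $Q$, and such products span a dense set.

Products and continuous functions of uniformly bounded self-adjoint operators respect strong limits. Hence $T_\nu^*C_IT_\nu$ and $T_\nu^*C_I^*T_\nu$ tend strongly to zero if $I$ meets several groups. If $I$ lies in group $a$, they tend to the operators $C_I$ and $C_I^*$ *built from the particles of group $a$ alone*.

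Now insert $T_\nu\Psi$ in (3.5). Terms in which $I$ meets several groups tend to zero. If $I$ lies in the first group, $\sigma_I$ acts within that group. Moving $U_0(x^1_\nu)$ through $L$ replaces it by an operator which tends strongly to $L(t_1)$. The $l$ outgoing particles are again translated by $x^1_\nu$, so the previous paragraph applies also to the final factor $C^*$. By (3.5) for $\Psi^1$, these terms sum to

$$J_\nu\big(A_{Q,L(t_1)}[\Psi^1]\otimes[\Psi^2]\otimes\cdots\otimes[\Psi^r]\big)+o(1).$$

Any other group can be permuted to the first place and back. The two signs cancel, because $A$ commutes with rotation by $2\pi$ and so conserves fermion parity. For $\Phi$ in the algebraic tensor power of $\mathcal F_{\rm fin}$ we have therefore shown

$$\|AJ_\nu\Phi-J_\nu\hat A\Phi\|\to0,\qquad\hat A=\sum_a1\otimes\cdots\otimes A_{Q,L(t_a)}\otimes\cdots\otimes1. \tag{3.6}$$

Since $A$ is bounded at bounded particle number, (3.6) extends by induction to all powers. The vectors $J_\nu\Phi$ have bounded norm and particle number, so by (3.4) the exponential series converges uniformly in $\nu$. For $|\lambda|<\lambda_0$ this gives

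$$e^{i\lambda A}J=J\bigotimes_a\exp(i\lambda A_{Q,L(t_a)}),$$

first on a dense set and then everywhere. Taking powers gives (2.7). Q.E.D.

**Energy estimate.** *If $L$ preserves the domain of $H_0$ and $\|[H_0,L]\|\le\gamma$, then on the form domain of $H_0$*

$$\|H_0^{1/2}V^{\pm1}\psi\|^2\le e^{\gamma/2m}\,\|H_0^{1/2}\psi\|^2. \tag{3.7}$$

The operator $A$ preserves $\mathcal D=\mathcal F_{\rm fin}\cap D(H_0)$, and there $[H_0,A]=C^*([H_0,L]\otimes1)C$. For $\varphi\in\mathcal D$ it follows that

$$|\langle H_0\varphi,A\varphi\rangle-\langle A\varphi,H_0\varphi\rangle|\le\frac\gamma2\langle\varphi,N\varphi\rangle\le\frac\gamma{2m}\langle\varphi,H_0\varphi\rangle. \tag{3.8}$$

Let $\psi\in\mathcal D$ and $|\lambda|<\lambda_0$. Commuting $H_0$ through $A^p$ gives $p+1$ terms, each bounded as in (3.4). So the series for $\psi_\lambda=e^{i\lambda A}\psi$ converges, locally uniformly in $\lambda$, in the graph norms of both $A$ and $H_0$. Thus (3.8) holds for $\psi_\lambda$.

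Its left side is then $|\frac d{d\lambda}\langle\psi_\lambda,H_0\psi_\lambda\rangle|$. Integration shows that the mean energy grows by at most the factor $e^{\gamma|\lambda|/2m}$. Since $\mathcal D$ is a form core, this extends to the form domain. Iteration in $\lambda$ gives (3.7). Q.E.D.

### B. Scattering Operators

Let $\chi_j$ project on $M<jm$. For $j\ge2$, *shell $j$* is the range of $\chi_{j+1}-\chi_j$. It contains at most $j$ particles. A *block* for shell $j$ is a Poincaré invariant unitary $B_j$, equal to 1 outside that shell, with $B_j-1$ connected.

We first bring a block to the form needed in Section III.A. Put

$$\eta_j=\arg B_j\in(-\pi,\pi],\qquad Q_j=\Big(\frac1\pi\sum_n1_n|\eta_j|1_n\Big)^{1/2}. \tag{3.9}$$

On the unit circle $|\arg z|\le\frac\pi2|z-1|$, so $\eta_j$ is connected. On vectors of definite particle number $\pi\|Q_j\psi\|^2\le\|\psi\|\,\|\eta_j\psi\|$, so $Q_j$ is connected too. Also $0\le Q_j\le1$, and $Q_j$ is supported in shell $j$.

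At most $j$ values of $n$ contribute in (3.9), so the Schwarz inequality gives

$$|\langle\varphi,\eta_j\psi\rangle|\le\pi j\,\|Q_j\varphi\|\,\|Q_j\psi\|.$$

There is therefore a unique self-adjoint $L_j$, vanishing on the kernel of $Q_j$, with

$$\eta_j=Q_jL_jQ_j,\qquad\|L_j\|\le\pi j. \tag{3.10}$$

By uniqueness $L_j$ is Poincaré invariant. By Section III.A, the operator $S_j=\exp(iA_{Q_j,L_j})$ is admissible.

If $M<(j+1)m$, then by (2.1) every proper subset $I$ of the particles has mass below $jm$, so $Q_I=0$. On such states $G_i=Q_j^2\le1$ and $f(G_i)=1$. Consequently

$$C\psi=Q_j\psi\otimes|0\rangle,\qquad A_{Q_j,L_j}\psi=\eta_j\psi,\qquad S_j\psi=B_j\psi\qquad(\psi\in\operatorname{Ran}\chi_{j+1}). \tag{3.11}$$

In particular, $C=0$ and $S_j=1$ on $\operatorname{Ran}\chi_j$.

We can now describe all scattering operators.

*The ordered product*

$$S=S_2S_3S_4\cdots \tag{3.12}$$

*gives a one-to-one correspondence between arbitrary sequences of blocks and admissible operators. On $\operatorname{Ran}\chi_{k+1}$ it reduces to $S_2\cdots S_k$.*

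Given the blocks, the product terminates on each $\operatorname{Ran}\chi_{k+1}$ and is unitary there. It therefore defines an invariant unitary, equal to 1 on $\mathcal F_0\oplus\mathcal F_1$. For clusters of bounded energy, both sides of (2.7) involve a fixed finite product. Such clusters are dense, so $S$ is admissible.

Conversely, let $S$ be admissible and put $R_2=S$. It equals 1 on $\operatorname{Ran}\chi_2\subset\mathcal F_0\oplus\mathcal F_1$. Suppose $R_j$ is admissible and equals 1 on $\operatorname{Ran}\chi_j$. Define

$$B_j=1+(R_j-1)\chi_{j+1}. \tag{3.13}$$

If all $\psi^a$ are orthogonal to the vacuum, (2.1) gives $\chi_{j+1}J(\bigotimes\psi^a)=\chi_{j+1}J(\bigotimes\chi_j\psi^a)$. Since $R_j$ clusters,

$$(B_j-1)J\Big(\bigotimes\psi^a\Big)=\chi_{j+1}J\Big(\bigotimes R_j\chi_j\psi^a-\bigotimes\chi_j\psi^a\Big)=0.$$

Thus $B_j$ is a block. By (3.11), $R_{j+1}=S_j^{-1}R_j$ is admissible and equals 1 on $\operatorname{Ran}\chi_{j+1}$. Induction gives (3.12). Applied to a product (3.12), this recursion returns the original blocks, which proves uniqueness. Q.E.D.

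### C. Unitarity

We now take the factors off the energy shell. Let $\Theta_j$ be the switch (2.3) with $\delta_j=2^{1-j}\varepsilon m/(\pi j)$, and define

$$V_j=\exp\big(iA_{Q_j,\,\Theta_jL_j\Theta_j}\big),\qquad W_k=V_2V_3\cdots V_k. \tag{3.14}$$

By Section III.A, $V_j$ clusters, $V_j(-\infty)=1$ and $V_j(+\infty)=S_j$. By (3.11), $V_j=1$ on $\operatorname{Ran}\chi_j$.

Since $L_j$ commutes with $H_0$, estimate (3.7) applies with $\gamma=2\pi j\delta_j$. The exponents $\gamma/2m=2^{1-j}\varepsilon$ sum to $\varepsilon$. Hence, for all $k$,

$$\|H_0^{1/2}W_k^{\pm1}\psi\|^2\le e^{\varepsilon}\|H_0^{1/2}\psi\|^2. \tag{3.15}$$

A strong limit of unitaries need only be isometric, and an incomplete range would mean the failure of asymptotic completeness. Estimate (3.15) excludes this, as follows.

For $l>k$, the unitary $Y=V_{k+1}\cdots V_l$ equals 1 on $\operatorname{Ran}\chi_{k+1}$, and $1-\chi_{k+1}\le H_0/(k+1)m$. We have $W_l-W_k=W_k(Y-1)$ and $W_l^*-W_k^*=(Y^*-1)W_k^*$. With (3.15) these give

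$$\|(W_l^{\pm1}-W_k^{\pm1})\psi\|\le\frac{2e^{\varepsilon/2}}{\sqrt{(k+1)m}}\,\|H_0^{1/2}\psi\|. \tag{3.16}$$

Both $W_k$ and $W_k^*$ therefore converge strongly, and $W=\lim W_k$ is unitary. The bound (3.16) is unchanged by time translation, so the limits in $k$ and $t$ may be exchanged. Thus $W$ is regular, with

$$W(-\infty)=1,\qquad W(+\infty)=S. \tag{3.17}$$

The interacting representation is

$$U(g)=W\,U_0(g)\,W^*. \tag{3.18}$$

Part (i) of the Theorem holds because $W$ commutes with the Euclidean group and equals 1 on $\mathcal F_0\oplus\mathcal F_1$. Since $e^{iHt}e^{-iH_0t}=W\,W(t)^*$, equation (3.17) gives

$$\Omega_-=W,\qquad\Omega_+=WS^*, \tag{3.19}$$

which proves (ii).

The four-momentum spectrum is that of $U_0$. By lower semicontinuity, (3.15) holds for $W^{\pm1}$, which gives the two inequalities in (iv). Part (iii) is proved in Section IV.A.

### D. Physical Input and Observables

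Scattering states of invariant mass below $(k+1)m$ are given exactly by the finite product $W_k$. They depend only on the blocks $B_2,\dots,B_k$. Fitting data at higher energy therefore never disturbs the dynamics at lower energy.

**Two-particle data and production.** Let $\psi$ be a two-particle state in shell $j$. For $i\neq j$ we have $Q_i\psi=0$, so $S_i\psi=\psi$. Hence

$$S^*\psi=B_j^*\psi. \tag{3.20}$$

The phase shifts and inelasticities of the theory are thus exactly those of the blocks.

For an example, take one scalar species of mass $m$. Let $e_n$ be the normalized constant function on invariant $n$-particle phase space at total four-momentum $P$. Choose $B_2$ freely, and on shell $j\ge3$ set

$$B_j=\exp\Big(ig_j(M)\big(|e_j\rangle\langle e_2|+|e_2\rangle\langle e_j|\big)\Big), \tag{3.21}$$

with $g_j$ real and measurable. At fixed $P$, $B_j-1$ has rank at most two, so $B_j$ is a block.

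Apply the Theorem to the admissible operator $S^*$. By (3.20), an s-wave collision of mass $M>3m$ then yields $j=\lfloor M/m\rfloor$ particles with probability $\sin^2g_j(M)$. With $g_j=\pi/2$ it always yields the largest number that energy permits. No positive charge is conserved in this theory.

**Preserving a given dynamics.** Let $D$ be a measurable set of configurations of species and momenta which is closed under reordering and deletion of particles. Let $\mathcal F_D$ consist of the wave functions supported in $D$.

*If $S=1$ on $\mathcal F_D$, then $W=1$ on $\mathcal F_D$.*

The subspace $\mathcal F_D$ reduces $N$ and $M$. If $R_j=1$ on it, then $\eta_j$ and $Q_j$ vanish on it. Closure under deletion makes every $Q_I$ vanish there, and hence also $G_i$ and $C$. So $S_j$, $V_j$ and $R_{j+1}$ equal 1 on $\mathcal F_D$, and induction applies. Q.E.D.

Let $\mathcal W$ be the group of regular clustering unitaries $W$ which equal 1 on $\mathcal F_0\oplus\mathcal F_1$, have $W(-\infty)=1$, and have $W(+\infty)$ admissible. Section IV.A shows that the $W$ constructed above lies in $\mathcal W$, and that every element of $\mathcal W$ gives through (3.18) a theory satisfying (i)–(iii).

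Suppose $W^0\in\mathcal W$ is given, with scattering operator $S^0$, and let an admissible $S$ agree with $S^0$ on $\mathcal F_D$. Construct $W'$ from $(S^0)^{-1}S$. Then $W^0W'$ has scattering operator $S$, and its incoming states on $\mathcal F_D$ are exactly those of $W^0$. Production can thus be added to a low-energy theory without changing its scattering wave functions.

## IV. Limiting Behavior

### A. Cluster Decomposability

It remains to show that clustering survives the infinite product and passes to the representation.

Let $\Phi=\bigotimes\psi^a$, with each $\psi^a$ of bounded energy. The vectors $J_\nu\Phi$ have bounded norm and bounded energy. By (3.16), $(W-W_k)J_\nu\Phi\to0$ as $k\to\infty$, uniformly in $\nu$. The same estimate gives $W_k(t_a)\to W(t_a)$ strongly, also when $t_a=\pm\infty$.

Each $W_k$ satisfies (2.7), and $J$ is an isometry. Hence $W$ satisfies (2.7) on a dense set, and so everywhere. Thus $W\in\mathcal W$.

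Now let $W$ be any element of $\mathcal W$. By (3.19), both Møller operators cluster. The operators $W^{\pm1}$ preserve centering and distribute over $\bigvee$. The operator $U_0(g)$ distributes over $\vee$ exactly, and carries sequences centered on $x^a$ to sequences centered on $gx^a$. Applying the three factors of (3.18) in turn proves (2.6) for $U(g)$. This completes the proof of the Theorem. Q.E.D.

The clusters may also be separated by the interacting translations, because $U(x^a_\nu)\psi^a=WU_0(x^a_\nu)W^*\psi^a$ is centered on $x^a$. For all $\psi^a\in\mathcal F$ we then have

$$U(g)\bigvee_aU(x^a_\nu)\psi^a=\bigvee_aU(g)\,U(x^a_\nu)\psi^a. \tag{4.1}$$

This is the Fock space form of the cluster condition of [4, 8]. The same representation $U$ governs the whole system and each of its separated parts.

### B. Non-Relativistic Limit

We restore $c$ and take finitely many species, with masses $m_\alpha=\mu_\alpha+\epsilon_\alpha/c^2$, where $\mu_\alpha>0$. With Lebesgue normalization and canonical spin, neither $\mathcal F$ nor the action of the Euclidean group depends on $c$. Let $\hat\mu=\sum\mu_\alpha$ be the total Galilean mass, and let $K_0=\sum(\epsilon_\alpha+\mathbf p^2/2\mu_\alpha)$. Both sums run over the particles present.

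*Let $w$ be a unitary commuting with $\hat\mu$ and the Euclidean group. Let $s$ be a unitary commuting with $\hat\mu$ and the free Galilei group, whose Hamiltonian is $K_0$. Let both equal 1 on $\mathcal F_0\oplus\mathcal F_1$. Then for large $c$ there are $W_c\in\mathcal W$ such that, strongly as $c\to\infty$,*

$$W_c\to w,\qquad W_c(+\infty)\to s,\qquad e^{i\hat\mu c^2t}e^{-iH_ct}\to w\,e^{-iK_0t}\,w^*. \tag{4.2}$$

We first transplant $s$, by a rescaling of momenta like that of [14]. Let $Z_c$ send a wave function of the Galilean variables ($\mathbf P$, internal kinetic energy, $\omega$, spins) to the same function of the relativistic variables. The kinetic energy is read as $(M-\sum m_\alpha)c^2$, and $Z_c=1$ for $N\le1$.

The map $Z_c$ is unitary. Away from threshold the change of variables, its Jacobian and the Wigner rotations tend locally uniformly to the identity, so $Z_c\to1$ strongly. The operator $s_c=Z_csZ_c^*$ acts on internal variables only, and commutes with rotations and with $M$. It is therefore Poincaré invariant, and $s_c\to s$.

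Next fix $c$, and let $\mathcal F^b$ be the subspace on which $\hat\mu=b$ and $N\ge2$. Let $\Pi_k$ project, within $\mathcal F^b$, on spherical harmonics in $\omega$ of degree at most $k$. It is Poincaré invariant and of finite rank at fixed $P$, hence connected. For $L$ supported in $\mathcal F^b$, the operator $A_{\Pi_k,L}$ commutes with $\hat\mu$ and vanishes for $\hat\mu<b$. It equals $\Pi_kL\Pi_k$ on $\mathcal F^b$, because proper subsets have Galilean mass below $b$.

Let $e^{iy}$ be any Euclidean invariant unitary on $\mathcal F^b$, and $e^{i\eta}$ any Poincaré invariant one, with $y$ and $\eta$ their principal arguments. Put $\Xi=\Theta(\tau)-\Theta(-\tau)$ and

$$X=\exp\big(iA_{\Pi_k,\,\Xi y\Xi}\big)\,\exp\big(iA_{\Pi_k,\,\Theta(-\tau)\eta\Theta(-\tau)}\big). \tag{4.3}$$

Since $\Xi(\pm\infty)=0$, Section III.A gives $X\in\mathcal W$, with $X(+\infty)=e^{i\Pi_k\eta\Pi_k}$ on $\mathcal F^b$. As $\tau\to\infty$ we have $\Xi\to1$ and $\Theta(-\tau)\to0$ on $\mathcal F^b$, so $X\to e^{i\Pi_ky\Pi_k}$ there. Now let $k\to\infty$. The pair $(X,X(+\infty))$ then approximates $(e^{iy},e^{i\eta})$ strongly on $\mathcal F^b$, and both members equal 1 for $\hat\mu<b$.

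The eigenvalues $b$ form a discrete increasing sequence. Start from $W=1$. At each $b$ replace $W$ by $WX$, where $(X,X(+\infty))$ approximates $(W^*w,\,W(+\infty)^*s_c)$ on $\mathcal F^b$. Lower sectors are unaffected. After finitely many steps, $(W,W(+\infty))$ approximates $(w,s_c)$ as well as we wish on any finite set of vectors drawn from these sectors.

Take the first $\lfloor c\rfloor$ vectors of a fixed basis adapted to the sectors, and accuracy $1/c$. This proves the first two limits in (4.2). The third follows because $W_c$ commutes with $\hat\mu$, and $H_0-\hat\mu c^2\to K_0$ pointwise in momentum space. Q.E.D.

To apply this, take smooth, rotation invariant pair potentials of compact support. Their many-body channel wave operators exist and are complete [15]. If there are no bound states, let $w$ be the incoming wave operator and $s$ the scattering operator. Then $wK_0w^*$ is the Schrödinger Hamiltonian. So (4.2) recovers the non-relativistic evolution, wave operators and scattering operator for every particle number. For three particles this is the theory solved by the Faddeev equations [6].

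If there are finitely many bound states up to some Galilean mass, count them as species. Take $s$ to be the multichannel scattering operator up to that mass and 1 above it. Then the elastic, rearrangement and breakup parts of the scattering operator all converge.

Production does not spoil these limits. For fixed $\kappa>0$, the set $D_c=\{M-\sum m_\alpha<\kappa\}$ is closed under deletion, by (2.1). The projection on $\mathcal F_{D_c}$ commutes with $H_0$ and tends strongly to 1. Let $S'_c$ be any admissible operator equal to 1 on $\mathcal F_{D_c}$. By Section III.D the corresponding $W'_c$ equals 1 there, so $W_cW'_c$ also satisfies (4.2).

## Conclusion

Unlimited particle production is compatible with exact Poincaré invariance, positive energy, asymptotic completeness and cluster decomposability in a single quantum theory. These principles place no restriction on the scattering operator beyond admissibility. All admissible operators are given by (3.12) in terms of independent connected blocks, and (3.14) and (3.18) give a dynamics for each. This removes the fixed particle number of [3–5], the conserved charges and the completeness assumption of [8], and the separate energy windows of [9].

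The construction takes the connected amplitudes as input and does not predict them. The off-shell dynamics is not unique, since the switches can be chosen freely. We have not imposed local commutativity, crossing or analyticity, and massless particles are excluded. The cluster limits are strong limits without a rate, as none is assumed for $S$. Section IV.B is an existence result, and does not assert that clustering is uniform in $c$.
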